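\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SOP}{\mathrm{SOP}}
\numberwithin{equation}{section}

\title{An elementary proof of
\texorpdfstring{$\SOP_2=\SOP_3$}{SOP2 = SOP3}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chernikov's theorem that every first-order
theory with $\SOP_2$ has $\SOP_3$. It uses no indiscernibles, only
compactness, the classical Ramsey theorem, and the uncountability
of~$2^\omega$.
\end{abstract}
\maketitle

\section{Introduction}

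The properties $\SOP_n$, $n\geq3$, were defined by Shelah
\cite{Shelah} as successive approximations to the strict order
property. D\v{z}amonja and Shelah \cite{DS} extended this scale
downwards by two properties phrased in terms of trees. They showed
that $\SOP_3\Rightarrow\SOP_2\Rightarrow\SOP_1$ for theories, and left
both converses open. There are strong results on each side of these
properties: $\SOP_3$, and even $\SOP_2$, makes a theory maximal in
Keisler's order \cite{Shelah,MS}, while theories without $\SOP_1$ have
a well-behaved notion of independence \cite{KR}.

Both converses are now known. Mutchnik \cite{Mutchnik} showed that
every theory with $\SOP_1$ has $\SOP_2$. Following partial results on
the remaining implication (see e.g.\ \cite{Conant,KRS,MutchnikApp}),
Chernikov \cite{Chernikov} proved:

\begin{theorem}\label{thm:main}
Every theory with $\SOP_2$ has $\SOP_3$. Together with
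\cite{DS,Mutchnik}, this makes $\SOP_1$, $\SOP_2$ and $\SOP_3$
equivalent for theories.
\end{theorem}

\noindent The argument in \cite{Chernikov} first replaces a witness to
$\SOP_2$ by a treetop indiscernible, and then moves an inconsistency
around the tree by computing quantifier-free types of index tuples.
The first step needs the modeling theorem of Kaplan, Ramsey and Simon
\cite[Lemma~3.8]{KRS}, which builds on the theory of indiscernible
trees \cite{TT,KKS} and whose proof is repaired in
\cite[Remark~2.7]{Chernikov}.

Here we remove both steps and work with the witness as it is given.
From \cite{Chernikov} we keep the formulas, the criterion for $\SOP_3$
(reproved as Lemma~\ref{lem:criterion}), and the division into two
cases. What is new is that no homogeneity across different branches is
needed. We apply Ramsey's theorem to each branch separately. There are
uncountably many branches and only countably many finite sets of
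nodes, so the resulting homogeneous sets must overlap, and the overlaps
contain the required configuration (Lemma~\ref{lem:comb}).

\subsection*{AI disclosure}
The argument and the text of this note were produced by the AI system
Claude.

\section{Preliminaries}

\subsection{Trees}
\emph{Nodes} are elements of $2^{<\omega}$. We write $\eta\lhd\nu$ if
$\eta$ is a proper initial segment of $\nu$, and $\eta\perp\nu$ if
$\eta$ and $\nu$ are incomparable. For sets of nodes, $A\lhd B$ and
$A\perp B$ mean that the relation holds between each element of $A$ and
each element of $B$. A \emph{chain} is a set of pairwise comparable
nodes, and a \emph{branch} is a maximal chain. If $\sigma\neq\tau$ are
branches, then
\begin{equation}\label{eq:split}
 \sigma\cap\tau\text{ is finite},\qquad
 (\sigma\cap\tau)\lhd(\sigma\setminus\tau),\qquad
 (\sigma\setminus\tau)\perp(\tau\setminus\sigma).
\end{equation}
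Let $[H]^n$ denote the set of $n$-element subsets of $H$. Ramsey's
theorem \cite{Ramsey} says that if $S$ is infinite, then every
$2$-coloring of $[S]^n$ is constant on $[H]^n$ for some infinite
$H\subseteq S$.

\subsection{\texorpdfstring{$\SOP_2$ and $\SOP_3$}{SOP2 and SOP3}}
We work in a monster model of a complete theory $T$. Variables may be
finite tuples.

\begin{defn}[\cite{DS}]
$T$ has $\SOP_2$ if, for some formula $\varphi(x;y)$ and parameters
$(b_\eta)_{\eta\in2^{<\omega}}$, the set
$\{\varphi(x;b_\eta):\eta\in\sigma\}$ is consistent for each branch
$\sigma$, while $\varphi(x;b_\eta)\wedge\varphi(x;b_\nu)$ is
inconsistent whenever $\eta\perp\nu$.
\end{defn}

\noindent A witness indexed by $\omega^{<\omega}$, as in
\cite{Chernikov}, restricts to one indexed by $2^{<\omega}$.

\begin{defn}[\cite{Shelah}]
$T$ has $\SOP_3$ if some formula $Q(z;z')$ defines a relation that has
no $3$-cycle $Q(z_0;z_1)\wedge Q(z_1;z_2)\wedge Q(z_2;z_0)$ but admits
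a sequence $(d_i)_{i<\omega}$ with $\models Q(d_i;d_j)$ for all $i<j$.
\end{defn}

\noindent Criteria for $\SOP_3$ in terms of two formulas go back to
\cite{Shelah}; see also \cite[Proposition~7.2]{Conant} and
\cite[Fact~6.3]{Mutchnik}. We use the one in
\cite[Lemma~2.3]{Chernikov}, stated for finite sequences, and include
its proof.

\begin{lemma}\label{lem:criterion}
Fix formulas $\alpha(y;p)$ and $\beta(y;q)$. Suppose that there are
arbitrarily long finite sequences $(v_i,X_i,Y_i)_i$, where each $X_i$
is defined by an instance of $\alpha$ and each $Y_i$ by an instance of
$\beta$, such that
\begin{equation}\label{eq:ladder}
 v_i\in X_j,\qquad v_j\in Y_i,\qquad X_i\cap Y_j=\emptyset
 \qquad\text{whenever }i<j.
\end{equation}
Then $T$ has $\SOP_3$.
\end{lemma}

\begin{proof}
Let $Q(y,p,q;\,y',p',q')$ be the formula
\[
 \alpha(y;p')\wedge\beta(y';q)\wedge
 \neg\exists w\,\bigl(\alpha(w;p)\wedge\beta(w;q')\bigr).
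\]
If $d_i$ lists $v_i$ and the parameters of $X_i$ and $Y_i$, then
\eqref{eq:ladder} says that $Q(d_i;d_j)$ holds for $i<j$. Compactness
yields an infinite sequence with this property. In a $3$-cycle
$(y_i,p_i,q_i)_{i<3}$, the edges $0\to1$ and $2\to0$ would make $y_0$
a solution of $\alpha(w;p_1)\wedge\beta(w;q_2)$, which the edge
$1\to2$ forbids.
\end{proof}

\section{\texorpdfstring{From $\SOP_2$ to $\SOP_3$}{From SOP2 to SOP3}}

\begin{lemma}\label{lem:comb}
Let $n\geq1$, and let an infinite set $H_\sigma\subseteq\sigma$ be
given for every branch $\sigma$. Then there are branches $\tau_i$ and
$n$-element sets of nodes $A_i,B_i$, for $i<\omega$, such that for all
$i<j$:
\begin{enumerate}
\item $A_i\lhd A_j$ and $B_i\perp A_j$;
\item $A_i\lhd B_j$ and $A_i\cup B_j\subseteq H_{\tau_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a branch $\sigma$ such that every finite subset of $H_\sigma$
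is contained in $H_\tau$ for some $\tau\neq\sigma$. Otherwise each
$H_\sigma$ would have a finite subset contained in no other $H_\tau$,
giving an injection of the uncountable set of branches into the
countable set of finite sets of nodes.

Fix such a $\sigma$. By recursion on $j$, choose $\tau_j\neq\sigma$
with $\bigcup_{i<j}A_i\subseteq H_{\tau_j}$, and then choose
\[
 A_j\in[H_\sigma\setminus(\tau_0\cup\dots\cup\tau_j)]^n,
 \qquad B_j\in[H_{\tau_j}\setminus\sigma]^n.
\]
This is possible because distinct branches have finite intersection.
Let $i<j$. Then $A_i\subseteq\sigma\cap\tau_j$, while
$A_j\subseteq\sigma\setminus\tau_j$ and
$B_j\subseteq\tau_j\setminus\sigma$. So $A_i\lhd A_j$ and
$A_i\lhd B_j$ by \eqref{eq:split}. Similarly,
$B_i\subseteq\tau_i\setminus\sigma$ and
$A_j\subseteq\sigma\setminus\tau_i$ give $B_i\perp A_j$. The inclusion
in (2) holds by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
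Let $\varphi(x;y)$ and $(b_\eta)_{\eta\in2^{<\omega}}$ witness
$\SOP_2$. For each node $\eta$, pick $a_\eta$ realizing
$\{\varphi(x;b_\mu):\mu\unlhd\eta\}$, and put
\[
 X(\eta):=\{v:{}\models\varphi(a_\eta;v)\},\qquad
 Y(\eta):=\{v:\varphi(x;v)\wedge\varphi(x;b_\eta)
            \text{ is inconsistent}\}.
\]
Then
\begin{align}
 \mu\lhd\eta\ &\Longrightarrow\ b_\mu\in X(\eta)
   \ \text{ and }\ X(\eta)\cap Y(\mu)=\emptyset,\label{eq:below}\\
 \mu\perp\eta\ &\Longrightarrow\ b_\mu\in Y(\eta).\label{eq:apart}
\end{align}
The intersection in \eqref{eq:below} is empty because $a_\eta$ realizes
$\varphi(x;v)\wedge\varphi(x;b_\mu)$ for every $v\in X(\eta)$.

For an $n$-element set $A$ of nodes, the sets
$X(A):=\bigcap_{\eta\in A}X(\eta)$ and
$Y(A):=\bigcap_{\eta\in A}Y(\eta)$ are defined by instances of
\[
 \alpha_n(y;\bar p):=\bigwedge_{l<n}\varphi(p_l;y)
 \quad\text{and}\quad
 \beta_n(y;\bar q):=\bigwedge_{l<n}
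   \neg\exists x\,\bigl(\varphi(x;y)\wedge\varphi(x;q_l)\bigr),
\]
respectively. Call a chain $H$ \emph{$n$-separated} if
$X(A)\cap Y(B)\neq\emptyset$ for all $A,B\in[H]^n$ with $A\lhd B$.

\medskip
\noindent\emph{Case 1: for every $n\geq1$ there is an infinite
$n$-separated chain.}
Given $n$, take $3n$ nodes of such a chain in decreasing order,
$\eta_0\rhd\eta_1\rhd\dots\rhd\eta_{3n-1}$. For $n\leq i<2n$, choose
\[
 v_i\in X(\{\eta_{i+1},\dots,\eta_{i+n}\})\cap
        Y(\{\eta_{i-n},\dots,\eta_{i-1}\}).
\]
If $n\leq i<j<2n$, then $v_i\in X(\eta_j)$ and $v_j\in Y(\eta_i)$, and
$X(\eta_i)\cap Y(\eta_j)=\emptyset$ by \eqref{eq:below}. So the
sequence $(v_i,X(\eta_i),Y(\eta_i))_{n\leq i<2n}$ satisfies
\eqref{eq:ladder}. Its length $n$ is arbitrary, so
Lemma~\ref{lem:criterion} applies to $\alpha_1,\beta_1$.

\medskip
\noindent\emph{Case 2: for some $n\geq1$ there is no infinite
$n$-separated chain.}
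Write each $2n$-element chain as $A\cup B$ with $A\lhd B$ and
$|A|=|B|=n$, and color it according to whether $X(A)\cap Y(B)$ is
empty. By Ramsey's theorem, each branch $\sigma$ has an infinite
homogeneous subset $H_\sigma$. As $H_\sigma$ is not $n$-separated,
\begin{equation}\label{eq:empty}
 X(A)\cap Y(B)=\emptyset
 \quad\text{for all }A,B\in[H_\sigma]^n\text{ with }A\lhd B.
\end{equation}
Take $A_i,B_i$ from Lemma~\ref{lem:comb}, pick any $\mu_i\in A_i$, and
let $i<j$. Part (1) of that lemma gives $b_{\mu_i}\in X(A_j)$ by
\eqref{eq:below}, and $b_{\mu_j}\in Y(B_i)$ by \eqref{eq:apart}.
Part (2) gives $X(A_i)\cap Y(B_j)=\emptyset$ by \eqref{eq:empty}. So
$(b_{\mu_i},X(A_i),Y(B_i))_{i<\omega}$ satisfies \eqref{eq:ladder}, and
Lemma~\ref{lem:criterion} applies to $\alpha_n,\beta_n$.
\end{proof}

\begin{remark}
The counting in Lemma~\ref{lem:comb} is the familiar proof that an
uncountable second countable space has a non-isolated point. In Case~2
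one could instead invoke the Ramsey theorem for chains in the binary
tree \cite{CHM}, a consequence of Milliken's theorem \cite{Milliken},
to make the coloring constant on a whole copy of $2^{<\omega}$.
Lemma~\ref{lem:comb} is what lets us do without any such theorem.
\end{remark}

\end{document}
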